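\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\PSet}{\mathcal P}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\mix}{\operatorname{\mathsf{mix}}}
\newcommand{\eq}{\operatorname{\mathsf{eq}}}
\newcommand{\ite}{\operatorname{\mathsf{ite}}}
\newcommand{\val}{\operatorname{\mathsf{val}}}
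\newcommand{\tg}{\operatorname{\mathsf{tag}}}
\newcommand{\opn}{\operatorname{\mathsf{open}}}
\newcommand{\inn}{\operatorname{\mathsf{in}}}
\newcommand{\row}{\operatorname{\mathsf{row}}}
\newcommand{\col}{\operatorname{\mathsf{col}}}
\newcommand{\sh}{\operatorname{\mathsf{sh}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Spurious Tensors and Universality]{Spurious Tensors and the Universality of\\ Monad Tensors on Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monads, tensor products, large equational theories, side effects}

\begin{abstract}
The tensor of two monads on $\Set$ is meant to be axiomatized by the equations of its factors and the law that their operations commute. Bowler, Goncharov, Levy and Schr\"oder showed that it need not exist. They left open whether it can be \emph{spurious}, that is, exist although these axioms have a proper class as a free algebra. We construct a monad that has a tensor with every monad, and whose tensors with the finitary monads for input, read-only state and global state are spurious. The construction is universal. Every large equational theory embeds conservatively, on a definable retract, into the tensor theory of one fixed finitary monad with a tensorable monad, and the existence of free algebras in any equational class of functor algebras reduces to the existence of a tensor. For monads such as finite powerset, lists and groups we also prove an exact realization theorem for categories of tensor algebras. It yields tensors that are trivial as monads although their axioms are consistent.
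\end{abstract}

\maketitle

\section{Introduction}

Monads on $\Set$ correspond to those equational theories, possibly with a proper class of operations, whose free algebras are sets. In the semantics of programming languages they stand for computational effects~\cite{Moggi}. One of the basic ways of combining two effects is the \emph{tensor}~\cite{Freyd,HPP}. On the level of theories, one joins the two signatures and the two classes of equations, and adds the \emph{tensor law}
\[
f(g(x_{ij}\mid j\in J)\mid i\in I)=g(f(x_{ij}\mid i\in I)\mid j\in J)
\]
for each operation $f$ of the first theory and each operation $g$ of the second. On the level of monads, $T\otimes S$ is the universal monad receiving commuting morphisms from $T$ and $S$. The state, reader and writer monad transformers are all of this form.

If $T$ and $S$ are ranked, i.e.\ generated by sets of operations, then the tensor monad exists and the tensor theory axiomatizes it. For unranked monads both statements are in question, and the first was already raised by Manes~\cite{Manes}. Hyland, Levy, Plotkin and Power~\cite{HLPP} constructed the tensor of a continuation monad with any ranked monad. Goncharov and Schr\"oder proved that powerset, continuations and all other uniform monads are \emph{tensorable}, i.e.\ have a tensor with every monad~\cite{GSpower}, and they found the first pair without a tensor~\cite{GScounter}. Bowler, Goncharov, Levy and Schr\"oder~\cite{BGLS} then showed that finite powerset is the only bounded powerset monad that is not tensorable.

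The last paper also points out a third possibility. The tensor monad might exist while the tensor theory has a proper class of inequivalent terms over some set of variables. Such a tensor is called \emph{spurious}, as opposed to \emph{genuine}. It would satisfy program equations that cannot be derived from the laws of the two effects and the tensor law. Whether spurious tensors exist is left open in~\cite[Section~3]{BGLS}. Behind this lies a broader question: how much better behaved is the tensor theory of two monads than an arbitrary large theory? For sums there is a strong structure theory, with an explicit formula and an existence criterion in terms of cardinal fixpoints~\cite{ABLM}.

We show that spurious tensors exist, and that tensor theories are essentially as general as large theories. Let $R$ be the finitary monad of read-only state with countably many one-bit locations.
\begin{enumerate}[(1)]
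\item There is a \emph{tensorable} monad whose tensors with $R$, with binary input and with finitary global state are spurious (Theorem~\ref{thm:spurious}). Thus tensorability and genuine tensorability differ.
\item Every large theory embeds conservatively, on a definable retract, into the tensor theory of $R$ with a tensorable monad (Theorem~\ref{thm:universal}).
\item For every theory $\CL$ whose signature is given by a set functor we construct a monad $S$ such that $R\otimes S$ exists if and only if $\CL$ has free small algebras (Theorem~\ref{thm:reduction}).
\item Let $\CE$ be such a theory, with equations of finite depth and an operation of limit along an ultrafilter on $\omega$. There is a monad $S_\CE$ such that, for every monad $T$ with a unital binary operation or a Maltsev operation, the non-empty $(T,S_\CE)$-tensor algebras are equivalent to the non-empty $\CE$-algebras in $T$-algebras (Theorem~\ref{thm:realization}).
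\item There is a monad whose tensors with finite powerset, lists, multisets and groups are the terminal monad, although the tensor theories are consistent (Theorem~\ref{thm:collapse}). Non-empty finite powerset and finite distributions also have spurious tensors (Theorem~\ref{thm:choice}).
\end{enumerate}

The closest earlier argument is the counterexample for finite powerset in~\cite[Section~5]{BGLS}. We take two ideas from it: an infinitary operation can detect that its arguments are finite joins of unbounded length, and operations of large arity can be made harmless on small sets of variables. What is new here is a method for stratifying an arbitrary theory so that it becomes a monad, in such a way that the tensor law removes the stratification. This forces equations in \emph{all} tensor algebras, which is what a spurious tensor requires. Smallness conditions on large theories in general were studied by Reiterman~\cite{Reiterman78,Reiterman86}. The completeness problem for tensors in~\cite{BGL} is a different one, concerning ranked monads and trace semantics.

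Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:guarded} introduces guarded monads, which give (1) in Section~\ref{sec:spurious} and (2) and (3) in Section~\ref{sec:universal}. Sections~\ref{sec:sums} and~\ref{sec:finpow} prove (4) and (5), and depend only on Section~\ref{sec:prelim}.

\subsection*{Note on Foundations}
We use NBG set theory with global choice, a conservative extension of ZFC~\cite{Felgner}. Two consequences of global choice are needed. Every proper class is in bijection with the universe $V$. Also, every proper filter in a class-sized Boolean algebra extends to an ultrafilter, uniformly in parameters, by deciding the elements along a global well-order. Statements about categories of class-sized algebras are read as schemes, as in~\cite{BGLS}.

\section{Theories, Tensors and Sorts}\label{sec:prelim}

A \emph{large theory} $\CT$ has a class of operation symbols, each with a set as its arity, and a class of equations. Its algebras may be proper classes, and those carried by sets are \emph{small}. We write $F_\CT(X)$ for the algebra of terms over $X$ modulo provable equality. The theory is \emph{consistent} if it does not prove $x=y$.

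The theory has \emph{small free algebras} if all $F_\CT(X)$ are small, or equivalently if every subset of an algebra generates a small subalgebra. It has \emph{free small algebras} if the forgetful functor from small algebras to $\Set$ has a left adjoint. A theory with small free algebras presents the monad $F_\CT$. Every monad $T$ is presented by the theory $\Psi T$ that has an $I$-ary operation for each $t\in TI$, and equations describing the unit and Kleisli extension. By an operation of $T$ we mean one of $\Psi T$.

The theory $\CT\otimes\CS$ is the disjoint union of $\CT$ and $\CS$ with all instances of the tensor law added. If $\CT$ and $\CS$ present $T$ and $S$, its algebras are the \emph{$(T,S)$-tensor algebras}. An algebra is \emph{$\alpha$-reachable} if it is generated by at most $\alpha$ elements.

\begin{thm}[{\cite[Section~3]{BGLS}, see also~\cite{HLPP}}]\label{thm:known}
Let $\CT$ and $\CS$ have small free algebras and present $T$ and $S$. The following are equivalent: $T\otimes S$ exists; $\CT\otimes\CS$ has free small algebras; for each cardinal $\alpha$, the small $\alpha$-reachable tensor algebras have bounded cardinality. In this case $T\otimes S$ is the monad of free small tensor algebras.
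\end{thm}

An existing tensor is \emph{genuine} if $\CT\otimes\CS$ has small free algebras, and \emph{spurious} otherwise. This does not depend on the choice of $\CT$ and $\CS$~\cite[Section~3]{BGLS}. A monad is \emph{genuinely tensorable} if its tensors with all monads exist and are genuine.

\begin{defi}
A term is \emph{flat} if it is an operation symbol applied to variables. A theory $\CL$ is \emph{functorial} if for each set $X$ the flat terms over $X$ represent only a set $H_\CL X$ of elements of $F_\CL(X)$. It is \emph{shallow} if moreover both sides of each of its equations have finite depth.
\end{defi}

For functorial $\CL$, the assignment $H_\CL$ is a set functor, and an algebra on a set $B$ is determined by a map $H_\CL B\to B$. Each set therefore carries only a set of algebra structures. By the adjoint functor theorem, $\CL$ has free small algebras if and only if its small $\alpha$-reachable algebras are bounded in size for each $\alpha$. The theories $\Psi T$ are shallow, and so is the tensor of two shallow theories.

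Our monads are most easily described with several sorts. We use the familiar passage to the product of the sorts, cf.~\cite{Barr,Izawa}.

\begin{lem}\label{lem:sorts}
Let $\CS$ be a large theory with a non-empty set $J$ of sorts. There is a single-sorted theory $\CS^\times$ such that, for every $\CT$, the assignment $(A_s)\mapsto\prod_sA_s$ is an equivalence from $\CS$-algebras whose sorts are non-empty $\CT$-algebras and whose operations are $\CT$-homomorphisms, to non-empty $\CT\otimes\CS^\times$-algebras. If $\CS$ has small free algebras, then so has $\CS^\times$.
\end{lem}

\begin{proof}
Take a $J$-ary operation $\mix$ with the equations
\[
\mix(x\mid s)=x,\qquad \mix(\mix(x_{s,s'}\mid s')\mid s)=\mix(x_{s,s}\mid s).
\]
In a non-empty algebra $A$ fix an element $c$. Let $p_s(a)$ be $\mix$ applied to the family that is $a$ at $s$ and $c$ elsewhere, and let $A_s$ be the image of $p_s$. By the equations, $a\mapsto(p_sa)_s$ is a bijection $A\to\prod_sA_s$ with inverse $\mix$. Two elements have the same $s$-component exactly when they are interchangeable as the $s$-th argument of $\mix$. Hence the maps between such products that preserve $\mix$ are the products of maps. This applies to homomorphisms and to the operations of $\CT$.

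For each operation $f\colon\prod_is_i\to s$ of $\CS$ add an operation $f^\times(y,(x_i))$ that overwrites the $s$-component of $y$ by $f$ applied to the $s_i$-components of the $x_i$. Agreement of components can be expressed using $\mix$, so this description of $f^\times$ and the equations of $\CS$ can all be stated as equations. This gives the equivalence. The non-empty subalgebras of a product are the products of many-sorted subalgebras, which gives the last claim.
\end{proof}

If each sort has a closed term, we also add a constant to $\CS^\times$ naming a tuple of such terms; this only removes the empty algebra. The \emph{monad of $\CS$} is the monad presented by $\CS^\times$. We always treat its non-empty tensor algebras in many-sorted form.

\section{Guarded Monads}\label{sec:guarded}

We first describe the idea. The operations to be simulated lead from a sort $G$ to a larger sort $P$, so that they cannot be iterated. An element of $P$ returns to $G$ only on presentation of a sequence of tagged copies of itself whose tags pass a test. The monad can attach just two tags, and no sequence of these passes. A partner monad can combine the two tagged copies, using a different operation at each position, and the resulting sequence of tags may pass.

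Fix a functor $H\colon\Set\to\Set$.

\begin{defi}
An \emph{$H$-structure} $M$ consists of sets $G\subseteq P$, an element $d\in G$ and a map $g\colon HG\to P$. For $h\in HI$ and $a\in G^I$ we put $h(a)=g(Ha(h))$. An \emph{embedding} $M\to M'$ is an injection $P\to P'$ that maps $G$ into $G'$ and preserves $d$ and all the operations $h$. A class of $H$-structures is \emph{hereditary} if it contains every $H$-structure that embeds into one of its members.
\end{defi}

Fix a non-empty hereditary class $\CK$. We regard an $H$-structure as an algebra with three sorts $\Omega=\{0,1\}$, $G$, $P$ and the following operations:
\begin{itemize}
\item all functions $\Omega^I\to\Omega$, for all sets $I$;
\item the constant $d$, the inclusion $j\colon G\to P$, and all $h\colon G^I\to P$;
\item the equality test $\eq\colon P\times P\to\Omega$;
\item on both $G$ and $P$, the conditional with $\ite(1,a,b)=a$ and $\ite(0,a,b)=b$.
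\end{itemize}
Let $\CB_\CK$ be the theory of all equations valid in all members of $\CK$. Its algebras decompose in the manner known from discriminator varieties~\cite[Chapter~IV]{BS}.

\begin{lem}\label{lem:stalks}
The theory $\CB_\CK$ has small free algebras, and $j$ is injective in all its algebras. In a small algebra $A$ we have $\Omega\cong\PSet Y$ for a set $Y$. Each $y\in Y$ determines a congruence $\sim_y$, given on $\Omega$ by agreement at $y$, on $P$ by $y\in\eq(a,b)$, and on $G$ by $ja\sim_yjb$. These congruences jointly separate elements, and each quotient is a member of $\CK$.
\end{lem}

\begin{proof}
In an $H$-structure, the subalgebra generated by a sorted subset $X$ has $G'=X_G\cup\{d\}$, and its sort $P'$ is the union of $X_P$, $G'$ and the image of $HG'$. So, for a fixed set of variables, the subalgebras generated by assignments in members of $\CK$ fall into a set of isomorphism types. The free algebra embeds into their product.

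The equations $\ite(1,a,b)=a$ and $\ite(\eq(a,b),a,b)=b$ show that $\eq(a,b)=1$ implies $a=b$ in $P$. In the same way $\eq(ja,jb)=1$ implies $a=b$ in $G$. This gives injectivity of $j$, and it will give joint separation.

If $A$ is small, then $\Omega$ is an algebra for the monad $2^{2^{(-)}}$, i.e.\ a complete atomic Boolean algebra $\PSet Y$. The implications saying that $\sim_y$ is a congruence follow from valid equations of sort $\Omega$, such as $\bigwedge_i\eq(jx_i,jx_i')\le\eq(h(x),h(x'))$. In the quotient, $\Omega$ has two elements, $j$ is injective, and $\eq$ and $\ite$ have their intended meaning. The valid equations $(Hu(h))(x)=h(x\circ u)$ show that the quotient is an $H$-structure $M$, with $g(h)=h(\mathrm{id}_G)$.

Take a variable for each element of sort $G$ and each element of sort $P$ of $M$. Using $\eq$ and the Boolean operations, form a term $\delta_M$ of sort $\Omega$ whose value in an $H$-structure is $1$ exactly when the assignment is an embedding of $M$. If $M\notin\CK$, then $\delta_M=0$ is an equation of $\CB_\CK$ by heredity. But it fails in the $\CB_\CK$-algebra $M$. Hence $M\in\CK$.
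\end{proof}

We call the quotient by $\sim_y$ the \emph{stalk} $A_y$. We write $G_y\subseteq P_y$ for its sorts and $[a]_y$ for the class of $a$.

\begin{defi}
The theory $\CS_\CK$ extends $\CB_\CK$ by a sort $C$ of tags and a sort $Q$ of tagged elements. It has constants $c_0,c_1$ of sort $C$ and operations
\begin{gather*}
\inn_0,\inn_1\colon P\to Q,\qquad \val\colon Q\to P,\qquad \tg\colon Q\to C,\\
\opn\colon C^\omega\to\Omega,\qquad r\colon Q^\omega\to G.
\end{gather*}
Put $w(q)=\opn(\tg q_n\mid n)\wedge\bigwedge_n\eq(\val q_n,\val q_0)$. The new equations are
\begin{gather}
\val(\inn_kx)=x,\qquad\tg(\inn_kx)=c_k\qquad(k=0,1),\label{eq:tags}\\
\opn(c_{k_n}\mid n\in\omega)=0\qquad\text{for all }(k_n)\in2^\omega,\label{eq:closed}\\
j\,r(q)=\ite(w(q),\val q_0,jd).\label{eq:release}
\end{gather}
\end{defi}

\begin{lem}
The theory $\CS_\CK$ has small free algebras.
\end{lem}

\begin{proof}
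Let $X$ be a sorted subset of an algebra. Put
\[
C'=X_C\cup\tg[X_Q]\cup\{c_0,c_1\},\qquad Q_0=X_Q\cup\inn_0[\val[X_Q]]\cup\inn_1[\val[X_Q]].
\]
Let $(\Omega',G',P')$ be the small $\CB_\CK$-subalgebra generated by $X_\Omega$, $X_G$, $X_P$, $\val[X_Q]$, $\opn[(C')^\omega]$ and $r[Q_0^\omega]$. Put $Q'=X_Q\cup\inn_0[P']\cup\inn_1[P']$. The five primed sets contain $X$ and are closed under all operations other than $r$.

Let $q\in(Q')^\omega$. If no $q_n$ lies in $X_Q$, then $w(q)=0$ by~\eqref{eq:closed}, so $r(q)=d$. Otherwise choose $q_m\in X_Q$, and form $q'\in Q_0^\omega$ by replacing each entry $\inn_ka\notin X_Q$ with $\inn_k(\val q_m)$. The tags are unchanged. So $\CB_\CK$ gives $w(q)\le w(q')$ and $w(q)\le\eq(\val q_0,\val q'_0)$. By~\eqref{eq:release} and injectivity of $j$ we get $r(q)=\ite(w(q),r(q'),d)\in G'$.
\end{proof}

We call the monad $S_\CK$ of $\CS_\CK$ a \emph{guarded monad}. Now let $T$ be an arbitrary monad, and let $A$ be a small $(T,S_\CK)$-tensor algebra with $\Omega=\PSet Y$. The set $T1$ of unary operations is a monoid under composition.

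\begin{lem}\label{lem:action}\hfill
\begin{enumerate}[\rm(1)]
\item There is a right action of $T1$ on $Y$ such that each $\theta\in T1$ induces embeddings $\theta_y\colon A_{y\theta}\to A_y$, $[a]_{y\theta}\mapsto[\theta a]_y$.
\item For $t\in TI$ and $y\in Y$ there are $i\in I$ and $\theta\in T1$ such that $t(a)\sim_y\theta(a_i)$ for all $I$-tuples $a$ of sort $\Omega$, $G$ or $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\Omega$, the map $\theta$ is a complete Boolean homomorphism. So it is inverse image along a map $y\mapsto y\theta$, and these maps form an action. Since $\eq(\theta a,\theta b)=\theta\eq(a,b)$, we have $\theta a\sim_y\theta b$ if and only if $a\sim_{y\theta}b$. Also $\theta$ commutes with $d$, $j$ and all $h$.

(2) Let $\delta^i\in\Omega^I$ be $1$ at $i$ and $0$ elsewhere. The $\delta^i$ have join $1$, and $t\colon\Omega^I\to\Omega$ is a complete Boolean homomorphism. Hence $y\in t(\delta^i)$ for some $i$. With $\theta(x)=t(x\mid i'\in I)$ we get
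\[
\eq(t(a),\theta(a_i))=t(\eq(a_{i'},a_i)\mid i'\in I)\supseteq t(\delta^i)\ni y.
\]
The sort $G$ follows by applying $j$. For $\Omega$, use $\leftrightarrow$ in place of $\eq$.
\end{proof}

Suppose that $A$ is generated by a sorted set $X$ with at most $\alpha$ elements of each sort, and put $\mu=\alpha+|T1|+\aleph_0$. The \emph{basic} elements of $P_y$ are those in
\[
B_y=\{[\theta z]_y\mid\theta\in T1,\ z\in\{jd\}\cup j[X_G]\cup X_P\cup\val[X_Q]\}.
\]
Thus $|B_y|\le\mu$. A subset of $P_y$ is \emph{released} if it is contained in $G_y$ and has the form $\bigcap_{n\in\omega}\im(\theta_n)_y$ with $\theta_n\in T1$. Here $\im\theta_y=\theta_y[P_{y\theta}]$. Since $\theta_y$ is an embedding and $\theta_y\circ\theta'_{y\theta}=(\theta\theta')_y$, the map $\theta_y$ takes basic elements to basic elements and released sets to released sets.

\begin{lem}\label{lem:generation}
Every element of $G_y$ is basic or lies in a released set. Moreover $P_y=B_y\cup G_y\cup g[HG_y]$.
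\end{lem}

\begin{proof}
The sort $Q$ is generated as a $T$-algebra by $Z=X_Q\cup\inn_0[P]\cup\inn_1[P]$, because shrinking $Q$ to this $T$-subalgebra leaves a subalgebra of $A$ containing $X$.

We first treat an element $a=[j\,r(q)]_y$. If $y\notin w(q)$, then $a=[jd]_y$ is basic. Otherwise write $q_n=t_n(z_{n,i}\mid i\in I_n)$ with $z_{n,i}\in Z$. Choose $i_n$ and $\theta_n$ for $t_n$ and $y$ by Lemma~\ref{lem:action}(2). Then
\[
a=[\val q_n]_y=[\theta_n\val z_{n,i_n}]_y\qquad\text{for all }n.
\]
If some $z_{n,i_n}$ lies in $X_Q$, then $a$ is basic. If not, each $z_{n,i_n}$ lies in the image of some $\inn_{k_n}$. We show that the set $D=\bigcap_n\im(\theta_n)_y$, which contains $a$, is then released.

Given $a'\in D$, choose $a_n'\in P$ with $[\theta_na'_n]_y=a'$. Obtain $q'_n$ from $q_n$ by replacing the argument at position $i_n$ with $\inn_{k_n}a'_n$. As $\tg$ and $\val$ are $T$-homomorphisms, $\tg q'_n=\tg q_n$ and $[\val q'_n]_y=a'$. So $y\in w(q')$, and $a'=[j\,r(q')]_y\in G_y$.

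Now consider the elements of $G$ whose class at every $y$ is basic or lies in a released set. They include $X_G$, $d$ and all values of $r$. They are closed under $\ite$, and under the operations of $T$ by Lemma~\ref{lem:action}(2). With the other four sorts they form a subalgebra, so they exhaust $G$.

Similarly, let $P'$ consist of the $a\in P$ with $[a]_y\in B_y\cup G_y\cup g[HG_y]$ for all $y$. Replacing $P$ by $P'$ and $Q$ by $\val^{-1}[P']$ leaves a subalgebra containing $X$. Hence $P'=P$.
\end{proof}

\begin{prop}\label{prop:bounded}
Suppose that for each $\alpha$ the stalks of the small $\alpha$-reachable $(T,S_\CK)$-tensor algebras have bounded cardinality. Then $T\otimes S_\CK$ exists.
\end{prop}

\begin{proof}
Let $A$ and $X$ be as above. All bounds in this proof are independent of $A$. By the description of $Q$ in the previous proof, $C$ is generated as a $T$-algebra by $X_C\cup\tg[X_Q]\cup\{c_0,c_1\}$. So $C$ is bounded.

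For $y\in Y$ define $\approx_y$ on $\Omega$, $G$ and $P$ as the intersection of the relations $\sim_{y\theta}$, $\theta\in T1$. On $C$ let it be equality. On $Q$ let it relate elements with equal tags and $\approx_y$-related values. This relation is compatible with the operations of $T$ by Lemma~\ref{lem:action}, with $r$ by~\eqref{eq:release}, and clearly with the remaining operations. The quotient $A/{\approx_y}$ is bounded in size, because its sorts $\Omega,G,P$ embed into a product of $|T1|$ stalks.

Index the generators by a fixed sorted set. Tensor algebras of bounded size with an assignment of these generators fall into a bounded number of isomorphism types. The type of $A/{\approx_y}$ determines $\approx_y$, since $X$ generates $A$. So the number of distinct congruences $\approx_y$ is bounded. They jointly separate $\Omega$, $G$ and $P$, so these sorts are bounded. Finally $Q$ is bounded, being generated as a $T$-algebra by $X_Q\cup\inn_0[P]\cup\inn_1[P]$. Now apply Theorem~\ref{thm:known}.
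\end{proof}

It remains to construct tensor algebras in which the test is passed. For this we let $T$ act on Cantor space by a topological comodel, cf.~\cite{PS,Garner}.

\begin{defi}\label{def:reads}
A monad $T$ \emph{reads Cantor space} if it has a monad morphism to the state monad with state set $2^\omega$, sending $t\in TI$ to $\langle i_t,s_t\rangle\colon2^\omega\to I\times2^\omega$, such that
\begin{enumerate}[(1)]
\item each $i_t$ is locally constant, and each $s_t$ is continuous and open;
\item for each $n\in\omega$ there is $t_n\in T2$ with $i_{t_n}(y)=y(n)$ for all $y$.
\end{enumerate}
\end{defi}

\begin{exa}\label{exa:reads}
The following finitary monads read Cantor space.
\begin{enumerate}[(1)]
\item The read-only state monad $R$, where $RX$ consists of the locally constant maps $2^\omega\to X$. Here $i_t=t$ and $s_t=\mathrm{id}$.
\item The monad for input of bits, i.e.\ the free monad on one binary operation. The operation reads and deletes the first bit.
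\item The monad generated by lookup and update on countably many one-bit locations, with its evident action.
\end{enumerate}
\end{exa}

Consider a class $B$ with an element $d$ and operations $h\colon B^I\to B$, for $h\in HI$, satisfying $(Hu(h))(a)=h(a\circ u)$. Any sets $G\subseteq P\subseteq B$ with $d\in G$ and $h[G^I]\subseteq P$ for all $h$ form an $H$-structure. If all these belong to $\CK$, we call $B$ a \emph{total $\CK$-structure}. Then $(2,B,B)$ is a $\CB_\CK$-algebra, since every assignment of variables takes values in one of these $H$-structures.

\begin{prop}\label{prop:standard}
Let $T$ read Cantor space, and let $B$ be a total $\CK$-structure. There is a $(T,S_\CK)$-tensor algebra $\widetilde B$, small if $B$ is small, whose $\CB_\CK$-reduct is the power $(2,B,B)^{2^\omega}$, and in which the term
\[
\rho(x)=r(t_n(\inn_0x,\inn_1x)\mid n\in\omega)\colon P\to G
\]
maps each constant function to itself.
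\end{prop}

\begin{proof}
Put $Y=2^\omega$, $\Omega=C=2^Y$, $G=P=B^Y$ and $Q=C\times P$. On each sort let $T$ act by $t(a)(y)=a_{i_t(y)}(s_t(y))$. Let $c_k$ be the constant function $k$, put $\inn_ka=(c_k,a)$, and let $\tg$ and $\val$ be the projections. Put
\[
\opn(b_n\mid n)=\{y\mid y\text{ has no neighbourhood on which every }b_n\text{ is constant}\},
\]
and define $r$ by~\eqref{eq:release}. Then~\eqref{eq:tags} and~\eqref{eq:closed} hold.

All pointwise operations commute with $T$. For $\opn$, let $t\in TI$, $y\in Y$ and $i=i_t(y)$. On a neighbourhood of $y$ that does not depend on $n$, we have $t(b_n^{i'}\mid i'\in I)=b^i_n\circ s_t$. As $s_t$ is continuous and open, these functions are all constant on a common neighbourhood of $y$ if and only if the $b^i_n$ are all constant on a common neighbourhood of $s_t(y)$. This is the tensor law for $\opn$. The law for $r$ follows, as $r$ is a composite of $T$-homomorphisms.

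If $a$ is constant, then $t_n(\inn_0a,\inn_1a)$ has value $a$, and its tag is the $n$-th coordinate function. No non-empty open set makes all coordinates constant. So $\rho(a)=a$.
\end{proof}

\begin{cor}\label{cor:closure}
For every subalgebra of $\widetilde B$, the elements of $B$ whose constant functions lie in its sort $G$ are closed under all the operations $h$.
\end{cor}

\begin{proof}
Apply $\rho\circ h$.
\end{proof}

\section{A Tensorable Monad With Spurious Tensors}\label{sec:spurious}

Let $HX=\PSet X+X$, and let $\Phi\colon V\to V$ be any class function. In this section one may take $\Phi=\mathrm{id}$; the parameter is needed in the next. Equip $V$ with $d=\varnothing$, let $s\in\PSet I$ act by $a\mapsto\{a_i\mid i\in s\}$, and let $i\in I$ act by $a\mapsto\Phi(a_i)$. Let $\CK_\Phi$ be the class of $H$-structures that embed into $V$. It is hereditary, and $V$ is a total $\CK_\Phi$-structure. We write $\CS_\Phi$ and $S_\Phi$ for the resulting theory and guarded monad.

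In $M\in\CK_\Phi$ define $o_\gamma=g(\{o_\delta\mid\delta<\gamma\})$ by recursion, for as long as the earlier $o_\delta$ lie in $G$. An embedding into $V$ sends $o_\gamma$ to the ordinal $\gamma$, so the $o_\gamma$ are distinct. Hence there is a first $\gamma$ with $o_\gamma\notin G$, which we call the \emph{height} $\hgt M$. By induction, an embedding $M'\to M$ preserves $o_\gamma$ for all $\gamma\le\hgt M'$, and $\hgt M'\le\hgt M$.

\begin{lem}\label{lem:height}
In a small $(T,S_\Phi)$-tensor algebra, every released subset of $P_y$ is contained in $\im\theta_y$ for some $\theta$ with $\hgt A_{y\theta}<\hgt A_y$.
\end{lem}

\begin{proof}
Let $D=\bigcap_n\im(\theta_n)_y\subseteq G_y$, and choose $m$ so that $\gamma=\hgt A_{y\theta_m}$ is least. For $\delta\le\gamma$, the element $o_\delta$ of $A_y$ lies in each $\im(\theta_n)_y$, and hence in $G_y$. Thus $\hgt A_y>\gamma$, and we take $\theta=\theta_m$.
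\end{proof}

The heights depend on the algebra, but only their order type along an orbit matters.

\begin{lem}\label{lem:bound}
For every monad $T$ and cardinal $\alpha$, the stalks of the small $\alpha$-reachable $(T,S_\Phi)$-tensor algebras have bounded cardinality.
\end{lem}

\begin{proof}
Let $\mu=\alpha+|T1|+\aleph_0$. For $y\in Y$ let $\rk y<\mu^+$ be the order type of
\[
E_y=\{\hgt A_{y\theta}\mid\theta\in T1,\ \hgt A_{y\theta}<\hgt A_y\}.
\]
If $\hgt A_{y\theta}<\hgt A_y$, then $E_{y\theta}$ is contained in the proper initial segment of $E_y$ below $\hgt A_{y\theta}$. So $\rk(y\theta)<\rk y$.

Define cardinals recursively by $\kappa_\xi=\mu+\sup_{\zeta<\xi}\lambda_\zeta$ and $\lambda_\xi=2^{\kappa_\xi}$. We show $|P_y|\le\lambda_\xi$ by induction on $\xi=\rk y$. By Lemmas~\ref{lem:generation} and~\ref{lem:height}, $G_y$ is covered by $B_y$ and at most $\mu$ images of stalks of smaller rank. Hence $|G_y|\le\kappa_\xi$. By Lemma~\ref{lem:generation} again, $|P_y|\le\mu+|G_y|+|HG_y|\le\lambda_\xi$. So $\lambda_{\mu^+}$ is a bound.
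\end{proof}

\begin{thm}\label{thm:spurious}
The monad $S_\Phi$ is tensorable, and $T\otimes S_\Phi$ is spurious for every monad $T$ that reads Cantor space. In particular, spurious tensors exist, and a tensorable monad need not be genuinely tensorable.
\end{thm}

\begin{proof}
Tensorability follows from Lemma~\ref{lem:bound} and Proposition~\ref{prop:bounded}. Suppose that $T$ reads Cantor space. By Corollary~\ref{cor:closure} and induction, the least subalgebra of $\widetilde V$ contains the constant function at each ordinal. So the free tensor algebra on the empty set is a proper class.
\end{proof}

\begin{rem}\label{rem:equation}
For $T=R$ we can name an equation that is true but not derivable. Put $u=\opn(t_n(c_0,c_1)\mid n\in\omega)$. Since $R$ satisfies $t_n(x,x)=x$, the tensor theory proves
\begin{equation}\label{eq:rho}
j\rho(x)=\ite(u,x,jd).
\end{equation}
In a small algebra, a point $y\in u$ would have $G_y=P_y$, contrary to the existence of the height. So $u=0$ holds in the monad $R\otimes S_\Phi$. It is not derivable, because $u=1$ in $\widetilde V$.
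\end{rem}

\section{Every Large Theory Occurs in a Tensor}\label{sec:universal}

In this section the partner monad is $R$.

\begin{defi}
A theory $\CL$ \emph{embeds conservatively on a retract} into a theory $\CT$ if there are a unary $\CT$-term $e$ and, for each operation $f$ of $\CL$, a $\CT$-term $f^\flat$ of the same arity, such that
\begin{enumerate}[(1)]
\item in each $\CT$-algebra $A$, the map $e$ is idempotent and $e[A]$ is closed under all $f^\flat$;
\item an equation is provable in $\CL$ if and only if it holds in all the algebras $(e[A],(f^\flat))$.
\end{enumerate}
\end{defi}

Thus $\CL$ proves an equation if and only if $\CT$ proves its translation, in which $f$ is replaced by $f^\flat$ and each variable $x$ by $e(x)$.

\begin{thm}\label{thm:universal}
For every large theory $\CL$ there is a tensorable monad $S$ such that $\CL$ embeds conservatively on a retract into the tensor theory of $R$ and $S$.
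\end{thm}

\begin{proof}
If $\CL$ is inconsistent, take any $S_\Phi$ and let $e$ and all $f^\flat$ be the same closed term. Otherwise the free $\CL$-algebra on a proper class of generators is a proper class. Transporting it along a bijection makes $V$ an $\CL$-algebra that satisfies exactly the provable equations. Choose $\Phi$ with $\Phi\langle f,a\rangle=f^V(a)$ for every $I$-ary symbol $f$ and every function $a\colon I\to V$. Let $S=S_\Phi$, which is tensorable by Theorem~\ref{thm:spurious}.

Call a single-sorted term built from the operations $h\in HI$ an $H$-term. By $\in$-recursion, every set is the value in $V$ of a closed $H$-term, and Kuratowski pairing is given by an $H$-term. So $f^V$ is given by the $H$-term
\[
f^\circ(x_i\mid i\in I)=\Phi\bigl\langle f,\{\langle i,x_i\rangle\mid i\in I\}\bigr\rangle .
\]

In any tensor algebra $A$, put $e=\rho\circ j\colon G\to G$. By~\eqref{eq:rho} and injectivity of $j$, we have $e(x)=\ite(u,x,d)$, $ee=e$ and $e\rho=\rho$. So $e[G]$ is closed under the operations $\hat h=\rho\circ h$. We claim that every equation between $H$-terms that holds in $V$ also holds in $(e[G],(\hat h))$.

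Fix an assignment in $e[G]$. Let $A'$ be a small $\CB_{\CK_\Phi}$-subalgebra of $A$ containing $u$ and the values of all subterms of the equation. By Lemma~\ref{lem:stalks} it suffices to compare the two sides in each stalk $A'_y$. If $y\notin u$, both sides equal $d$ there. If $y\in u$, then~\eqref{eq:rho} gives $[\hat h(a)]_y=h([a_i]_y\mid i)$ at each subterm. An embedding $A'_y\to V$ therefore sends the two sides to the values of the two $H$-terms under a single assignment in $V$. These are equal, which proves the claim.

Let $f^\flat$ be $f^\circ$ with each $h$ replaced by $\hat h$. By the claim, $e[G]$ satisfies all equations provable in $\CL$. Conversely, in $\widetilde V$ we have $u=1$, so there $e[G]$ is a power of the $\CL$-algebra $V$ and satisfies no other equations. Finally, to pass to the single-sorted theory, let $e$ and the $f^\flat$ act as described on the $G$-component and return fixed closed terms in the other components.
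\end{proof}

\begin{rem}
The retract is necessary. Every $S$-algebra becomes an $(R,S)$-tensor algebra if $R$ acts by evaluation at a fixed point of $2^\omega$. So a consistent tensor theory with factor $R$ has a non-trivial small algebra. The consistent theory in the proof of~\cite[Theorem~2.2]{BGLS} has none.
\end{rem}

Another choice of $\CK$ makes the existence of the tensor depend on $\CL$. Let $\CL$ be functorial and put $H=H_\CL$. An $\CL$-algebra has a term operation $h$ for each $h\in HI$. Let $\CK(\CL)$ be the hereditary class of $H$-structures that embed into some small $\CL$-algebra with a chosen element $d$.

\begin{thm}\label{thm:reduction}
For every functorial theory $\CL$, the tensor $R\otimes S_{\CK(\CL)}$ exists if and only if $\CL$ has free small algebras.
\end{thm}

\begin{proof}
\emph{`Only if'}: Let $B$ be a non-empty small $\CL$-algebra generated by $X$, and choose $d\in B$. By Corollary~\ref{cor:closure}, the subalgebra of $\widetilde B$ generated by the constant functions of sort $G$ with values in $X$ has at least $|B|$ elements. So Theorem~\ref{thm:known} bounds $|B|$ in terms of $|X|$.

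\emph{`If'}: We use Proposition~\ref{prop:bounded}. Since $R1=\{\mathrm{id}\}$, the only subset of $P_y$ that can be released is $P_y$ itself. If $G_y\ne P_y$, then Lemma~\ref{lem:generation} gives $G_y\subseteq B_y$ and $|P_y|\le\mu+|H\mu|$.

If $G_y=P_y$, then $A_y$ is an $\CL$-algebra. Let $D$ be its subalgebra generated by $B_y$. Take all of $\Omega$ and $C$, the elements of $G$ and $P$ whose class at $y$ lies in $D$, and the elements of $Q$ whose value has class in $D$. By~\eqref{eq:release} and Lemma~\ref{lem:action}(2), these form a subalgebra of $A$ containing the generators. Hence $D=P_y$. So $A_y$ is a small $\mu$-reachable $\CL$-algebra, and these are bounded in size.
\end{proof}

Conversely, every theory $\Psi T\otimes\Psi S$ is functorial. So the existence problem for tensors, even with the fixed factor $R$, is equivalent to the existence problem for free algebras in equational classes of functor algebras. For instance, the theorem of Gaifman and Hales~\cite{Gaifman,Hales} that there is no free complete Boolean algebra on countably many generators gives a pair of monads without a tensor.

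\section{Tensoring With Monads That Have Sums}\label{sec:sums}

Finite powerset has no non-empty comodel, so Proposition~\ref{prop:standard} does not apply to it. For monads of this kind we use a second construction, which determines the tensor algebras exactly.

\begin{defi}
A monad $T$ \emph{has sums} if there are $m\in T3$ and $o\in T1$ with
\[
m(x,o(z),z)=x=m(o(z),x,z).
\]
\end{defi}

This holds if $T$ has a binary operation with a two-sided unit, as do the monads for finite powerset, lists, multisets, semimodules, groups and rings. It also holds if $T$ has a Maltsev operation $p$: take $o(z)=z$ and $m(x,y,z)=p(x,z,y)$.

Fix a non-principal ultrafilter $U$ on $\omega$.

\begin{defi}
A \emph{limit operation} of a theory is an $\omega$-ary symbol $\ell$ for which the theory proves $\ell(x\mid n)=x$, and proves $\ell(x_n\mid n)=\ell(y_n\mid n)$ whenever the variables $x_n$ and $y_n$ coincide for $U$-almost all $n$. We abbreviate $\ell(x_n\mid n)$ to $\ell_nx_n$.
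\end{defi}

No compatibility of $\ell$ with the other operations is required. Let $\CE$ be a shallow theory with a limit operation. Fix also a \emph{set} $\Theta$ of its operations; this can be empty until Theorem~\ref{thm:choice}.

We use sorts $(l,D)$, where the \emph{level} $l$ is a natural number and $D$ is a non-empty hereditarily finite set. We write $P_l$ for the sort $(l,1)$, and $[n]$ for $\{0,\dots,n\}$. For an $\CE$-algebra $B$, let $B^\sharp$ have the carrier $B^D$ in sort $(l,D)$ and the following operations.
\begin{enumerate}[(a)]
\item For $l\le l'$ and each partial injection $\varphi$ from $D'$ to $D$, the \emph{rearrangement}
\[
(l,D)\times P_0^{D'\setminus\operatorname{dom}\varphi}\to(l',D'),\qquad(y,b)\mapsto(y\circ\varphi)\cup b.
\]
If $\varphi$ is total, we call it a \emph{restriction}.
\item On each sort, the operation $\ell$, applied componentwise.
\item For each $I$-ary symbol $f$ of $\CE$ and each $l$, a copy $f_l\colon P_l^I\to P_{l+1}$ of $f$.
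\item For each $l$, the operation
\[
r_l\colon\prod_{n\in\omega}(l,[n]\times1)\to P_0,\qquad r_l(x_n\mid n)=\ell_k\,\ell_n\,x_n(\min(k,n),0).
\]
\item On each $P_l$, the operations in $\Theta$.
\end{enumerate}
Let $\CS_\CE$ be the theory of all equations valid in all $B^\sharp$. Equivalently, these are the equations whose components are provable in $\CE$.

\begin{lem}\label{lem:graded}
The theory $\CS_\CE$ has small free algebras.
\end{lem}

\begin{proof}
Given a sorted set $X$, let $Y$ contain a variable for each component of each element of $X$, and put $B=F_\CE(Y)$. The free $\CS_\CE$-algebra on $X$ is the subalgebra of $B^\sharp$ generated by the corresponding tuples of variables.

Let $Y_0$ be the closure of $Y$ in $B$ under $\ell$ and $\Theta$. Let $Y_{l+1}$ be the closure under $\ell$ and $\Theta$ of $Y_l$ together with the values of all flat terms over $Y_l$. These are sets, as $\CE$ is functorial. Put
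\[
W_{l,D}=\{v\in Y_l^D\mid v(p)\in Y_0\text{ for all but at most one }p\in D\}.
\]
It suffices to show that $W$ is a subalgebra. Closure under (a), (c) and (e) is immediate.

For (b), let $v_n\in W_{l,D}$ take values in $Y_0$ except possibly at $p_n$. As $D$ is finite, there is $p^*$ with $p_n=p^*$ for $U$-almost all $n$. For $p\ne p^*$, almost all $v_n(p)$ lie in $Y_0$, and hence so does $\ell_nv_n(p)$.

For (d), let $x_n$ take values in $Y_0$ except possibly at $(k_n,0)$. There is at most one $k$ with $\{n\mid k_n=k\}\in U$. For every other $k$, almost all $n$ satisfy $n\ge k$ and $k_n\ne k$, so the inner limit lies in $Y_0$. As $U$ is non-principal, the outer limit lies in $Y_0$ too.
\end{proof}

Let $S_\CE$ be the monad of $\CS_\CE$. We need names for some terms built from rearrangements:
\begin{itemize}
\item tupling $\tau_{l,D}\colon P_0^D\to(l,D)$, and its special case $j_l\colon P_0\to P_l$;
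\item the projections $\pi_p\colon(l,D)\to P_l$;
\item the restrictions $\row_k\colon(l,[n]\times D)\to(l,D)$ and $\col_p\colon(l,[n]\times D)\to(l,[n]\times1)$;
\item $\inn_k\colon(l,D)\times P_0\to(l,[n]\times D)$, which puts its first argument in row $k$ and its second argument in all other positions.
\end{itemize}
The following equations hold in each $B^\sharp$, and so belong to $\CS_\CE$. In the second, $j$ is the restriction $(0,[n]\times1)\to(l,[n]\times1)$ along the identity.
\begin{gather}
\ell_k\,\ell_n\row_{\min(k,n)}(x_n)=\tau_{l,D}\bigl(r_l(\col_px_n\mid n)\mid p\in D\bigr),\label{eq:key1}\\
r_l(jx_n\mid n)=r_0(x_n\mid n).\label{eq:key2}
\end{gather}

\begin{lem}\label{lem:tupling}
If $T$ has sums, then all $\tau_{l,D}$ are bijective in every non-empty $(T,S_\CE)$-tensor algebra.
\end{lem}

\begin{proof}
Choose $z\in P_0$ and put $b=o(z)$. In each sort $s$ put $z_s=\tau_s(z,\dots,z)$ and $x+y=m(x,y,z_s)$. This operation has the unit $o(z_s)=\tau_s(b,\dots,b)$. Restrictions are $T$-homomorphisms that preserve the elements $z_s$, so they preserve $+$. For $y$ of sort $(l,D)$ define, bracketing from the left,
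\[
\sigma_n(y)=\inn_0(y,b)+\dots+\inn_n(y,b)\qquad\text{of sort }(l,[n]\times D).
\]
Applying restrictions to each summand gives
\begin{equation}\label{eq:sigma}
\row_k\sigma_n(y)=y,\qquad\col_p\sigma_n(y)=\sigma_n(\pi_py),\qquad j\sigma_n(a)=\sigma_n(j_la)
\end{equation}
for $k\le n$, $p\in D$ and $a\in P_0$.

Define $\varepsilon_l\colon P_l\to P_0$ by $\varepsilon_l(y)=r_l(\sigma_n(y)\mid n)$. Substituting $x_n=\sigma_n(y)$ in~\eqref{eq:key1} yields
\[
y=\tau_{l,D}(\varepsilon_l\pi_py\mid p\in D).
\]
So $\tau_{l,D}$ is surjective. The case $l=0$, $D=1$ gives $\varepsilon_0=\mathrm{id}$. By~\eqref{eq:key2} and~\eqref{eq:sigma}, $\varepsilon_lj_l=\varepsilon_0=\mathrm{id}$. Hence $\varepsilon_l\pi_p\tau_{l,D}(a)=\varepsilon_lj_la_p=a_p$, and $\tau_{l,D}$ is injective.
\end{proof}

\begin{lem}\label{lem:flatten}
Let $T$ be any monad, and suppose that all $j_l$ are bijective in a non-empty $(T,S_\CE)$-tensor algebra. Then $B=P_0$ is a $\Psi T\otimes\CE$-algebra under the operations $f^B=j_1^{-1}\circ f_0$, and $f_l(j_la_i\mid i)=j_{l+1}f^B(a)$.
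\end{lem}

\begin{proof}
Each $f^B$ is a $T$-homomorphism. In $\CS_\CE$, the term $f_l(j_la_i\mid i)$ equals the image of $f_0(a)$ under the restriction $P_1\to P_{l+1}$. This gives the stated formula.

For an $\CE$-term $t$ of depth at most $l$, define a term $t_{(l)}$ of sort $P_l$, with variables of sort $P_0$, by $x_{(l)}=j_lx$ and $f(t^i\mid i)_{(l+1)}=f_l(t^i_{(l)}\mid i)$. By induction, $t_{(l)}$ denotes $j_l\circ t^B$. If $t=t'$ is an equation of $\CE$, choose $l$ at least the depth of both sides. Then $t_{(l)}=t'_{(l)}$ belongs to $\CS_\CE$, and injectivity of $j_l$ gives $t^B=t'^B$.
\end{proof}

\begin{thm}\label{thm:realization}
Let $\CE$ be a shallow theory with a limit operation, and let $T$ be a monad with sums. Then $B\mapsto B^\sharp$ is an equivalence from non-empty $\Psi T\otimes\CE$-algebras to non-empty $(T,S_\CE)$-tensor algebras, and it preserves and reflects smallness. Consequently:
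\begin{enumerate}[\rm(1)]
\item $T\otimes S_\CE$ exists if and only if $\Psi T\otimes\CE$ has free small algebras. If $M$ is the monad of these, then $(T\otimes S_\CE)X\cong M(\omega\times X)^\omega$ for $X\ne\varnothing$.
\item $T\otimes S_\CE$ exists and is genuine if and only if $\Psi T\otimes\CE$ has small free algebras.
\end{enumerate}
\end{thm}

\begin{proof}
If $B$ is a $\Psi T\otimes\CE$-algebra, then $B^\sharp$ is a tensor algebra, with $T$ acting componentwise. Conversely, given a non-empty tensor algebra $A$, form $B$ by Lemmas~\ref{lem:tupling} and~\ref{lem:flatten}. The maps $\tau_{l,D}$ are $T$-isomorphisms from the sorts of $B^\sharp$ to those of $A$, and they preserve the operations (c) by Lemma~\ref{lem:flatten}.

For $f\in\Theta\cup\{\ell\}$, the equation $j_1f(x)=f_0(x)$ of $\CS_\CE$ shows that $f^B$ is the given operation $f$ on $P_0$. Moreover, when an operation of type (a), (b), (d) or (e) is applied to tuples $\tau(a)$, the theory $\CS_\CE$ equates the result with the tuple of its components, computed in $P_0$. So these operations are preserved too, and $A\cong B^\sharp$.

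A homomorphism $B^\sharp\to B'^\sharp$ commutes with tupling, so it applies one map $B\to B'$ componentwise. This map preserves the operations of $T$ and, because of the $f_0$, those of $\CE$. This proves the equivalence.

The non-empty subalgebras of $B^\sharp$ are the $B'^\sharp$ for non-empty subalgebras $B'\subseteq B$. So a subset of $B^\sharp$ generates $B'^\sharp$, where $B'$ is generated by its components. The two criteria follow, using that $\Psi T\otimes\CE$ is functorial. Finally, the single-sorted carrier of $B^\sharp$ is a countably infinite power of $B$, and maps $X\to B^\omega$ correspond to maps $\omega\times X\to B$. This gives the formula.
\end{proof}

\begin{rem}
Take $T=\PSet_\omega$, the finite powerset monad. Every theory $\Psi\PSet_\omega\otimes\Psi S$ is shallow and has finite joins that commute with all its operations. Conversely, let $\CE$ have these two properties and a limit operation. Commuting unital binary operations coincide, so $\Psi\PSet_\omega\otimes\CE$ has the same algebras as $\CE$. Hence the category of $\CE$-algebras is itself equivalent to the category of tensor algebras of $\PSet_\omega$ and a monad.
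\end{rem}

\section{Finite Powerset Has a Spurious Tensor}\label{sec:finpow}

We apply Theorem~\ref{thm:realization} to a shallow theory whose non-trivial algebras are all proper classes. Let $\beta$ be the ultrafilter monad. The operations of $\Psi\beta$ are the limits along ultrafilters, and $\lim_U$ is a limit operation. A \emph{compact $T$-algebra} is a small $(T,\beta)$-tensor algebra, i.e.\ a $T$-algebra with a compact Hausdorff topology for which all operations are continuous~\cite{Manes}. An algebra is \emph{non-trivial} if it has at least two elements.

Let $\Reg$ be the class of infinite regular cardinals. For $\kappa\in\Reg$ choose an ultrafilter $U_\kappa$ on $\kappa$ and, if $\kappa>\omega$, an ultrafilter $U'_\kappa$ on $\Reg\cap\kappa$, each containing all non-empty final segments. Put $I_\omega=2$, and $I_\kappa=\sum_{\lambda\in\Reg\cap\kappa}\lambda$ for $\kappa>\omega$.

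\begin{defi}
The theory $\CZ$ extends $\Psi\beta$ by unary operations $L$ and $\sh$ and, for $\kappa\in\Reg$ and $i<\kappa$, by operations $h_\kappa$ of arity $\kappa$ and $g_{\kappa,i}$ of arity $I_\kappa$. Define $I_\kappa$-ary terms by $p_\omega(x)=x_0$, $q_\omega(x)=x_1$ and, for $\kappa>\omega$,
\[
p_\kappa(x)=\lim_{\lambda\to U'_\kappa}h_\lambda(x_{\lambda,i}\mid i<\lambda),\qquad
q_\kappa(x)=\lim_{\lambda\to U'_\kappa}\ \lim_{i\to U_\lambda}Lx_{\lambda,i}.
\]
The new equations are as follows.
\begin{enumerate}[(Z1)]
\item $h_\kappa(x)=\lim_{i\to U_\kappa}Lx_i$, if $x$ contains fewer than $\kappa$ distinct variables.
\item $h_\kappa(g_{\kappa,i}(x)\mid i<\kappa)=p_\kappa(x)$ and $Lg_{\kappa,i}(x)=q_\kappa(x)$.
\item $g_{\kappa,i}(x)=\sh q_\kappa(x)$, if $x$ contains fewer than $\lambda$ distinct variables for some $\lambda\in\Reg\cap\kappa$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:Zsmall}
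The theory $\CZ$ is shallow and has no non-trivial small algebra.
\end{lem}

\begin{proof}
All equations have depth at most $4$. Given $X$, choose $\lambda\in\Reg$ above $|X|$. The new symbols with $\kappa\le\lambda$ form a set. For $\kappa>\lambda$, (Z1) and (Z3) equate each flat term over $X$ headed by $h_\kappa$ or $g_{\kappa,i}$ with $\lim_{x\to W}Lx$ or $\sh\lim_{x\to W}Lx$, for some $W\in\beta X$. So $\CZ$ is shallow.

Let $a,b$ be elements of an algebra $B$. We show by induction on $\kappa\in\Reg$ that some $x\in B^\kappa$ has $h_\kappa(x)=a$ and $Lx_i=b$ for all $i$. There is $y\in B^{I_\kappa}$ with $p_\kappa(y)=a$ and $q_\kappa(y)=b$: take $(a,b)$ if $\kappa=\omega$, and otherwise concatenate tuples given by the induction hypothesis. By (Z2), $x_i=g_{\kappa,i}(y)$ will do. If $B$ is small, take $\kappa>|B|$. Then (Z1) gives $a=b$.
\end{proof}

\begin{lem}\label{lem:Zlarge}
Every compact $T$-algebra $K$ is a $T$-subalgebra of a $\Psi T\otimes\CZ$-algebra $A_K$.
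\end{lem}

\begin{proof}
Let $N$ be the class of finitely supported sequences $w=(w(\kappa))_{\kappa\in\Reg}$ with $w(\kappa)<\kappa$. Call a function on $N$, on $\kappa\times N$ or on $N^\omega$ \emph{bounded} if, for some ordinal $\delta$, it depends on its arguments from $N$ only through their entries below $\delta$. Call a subclass bounded if its characteristic function is. Bounded functions can be coded by sets, and any set of them has a common bound.

In the Boolean algebra of bounded subclasses of $N$, choose an ultrafilter $\CV$ containing $\{w\mid w(\kappa)\ge i\}$ for all $\kappa\in\Reg$ and $i<\kappa$. For each $\kappa$, choose an ultrafilter $\CW_\kappa$ of bounded subclasses of $\kappa\times N$ that contains
\begin{enumerate}[(i)]
\item the class $\{(i,w)\mid w(\kappa)<i\}$, and
\item each class $\{(i,w)\mid i\in E,\ w\in C_i\}$, where $E\in U_\kappa$ and $(C_i)_{i\in E}$ is a family in $\CV$ with fewer than $\kappa$ distinct members.
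\end{enumerate}
This is possible because the classes (ii) are closed under finite intersections and each of them meets (i). To see the latter, choose a point $w^C$ in each distinct member $C$ of the family. By regularity, some $i\in E$ exceeds all $w^C(\kappa)$, and then $(i,w^{C_i})$ lies in both classes.

Let $A_K$ be the class of bounded functions $N^\omega\to K$, with $T$ and $\beta$ acting pointwise. It contains $K$ as the constant functions. Write $w\cdot\vec w$ for the sequence with head $w$ and tail $\vec w$, and put
\begin{align*}
(La)(\vec w)&=\lim_{w\to\CV}a(w\cdot\vec w),&
(\sh a)(w\cdot\vec w)&=a(\vec w),\\
h_\kappa(x)(\vec w)&=\lim_{(i,w)\to\CW_\kappa}x_i(w\cdot\vec w),&
g_{\kappa,i}(x)(w\cdot\vec w)&=\begin{cases}p_\kappa(x)(\vec w)&\text{if }w(\kappa)<i,\\ q_\kappa(x)(\vec w)&\text{otherwise.}\end{cases}
\end{align*}
The results are bounded. On any set of bounded functions these limits are ordinary ultrafilter limits in $K$, so all four operations are $T$-homomorphisms.

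Equations (Z2) hold by (i) and the choice of $\CV$. For (Z1), let $x$ have fewer than $\kappa$ distinct entries and fix $\vec w$. Let $O$ be an open neighbourhood of $c=\lim_{i\to U_\kappa}(Lx_i)(\vec w)$. The set $E=\{i\mid(Lx_i)(\vec w)\in O\}$ is in $U_\kappa$. For $i\in E$, the class $C_i=\{w\mid x_i(w\cdot\vec w)\in O\}$ is in $\CV$ and depends only on $x_i$. By (ii), $x_i(w\cdot\vec w)\in O$ for $\CW_\kappa$-almost all $(i,w)$. Hence $h_\kappa(x)(\vec w)=c$.

Under the hypothesis of (Z3), equation (Z1) applies to all $h_{\lambda'}$ with $\lambda\le\lambda'<\kappa$. So $p_\kappa(x)=q_\kappa(x)$, which gives (Z3).
\end{proof}

\begin{thm}\label{thm:collapse}
For every monad $T$ with sums, $T\otimes S_\CZ$ exists and sends every non-empty set to a singleton. This tensor is spurious if and only if $T$ has a non-trivial compact algebra.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:realization} and Lemma~\ref{lem:Zsmall}. By the same results, the tensor is spurious if and only if $\Psi T\otimes\CZ$ has a non-trivial algebra. Lemma~\ref{lem:Zlarge} supplies one from a non-trivial compact $T$-algebra.

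For the converse we use the closure argument of~\cite{Manes}. In a non-trivial $\Psi T\otimes\CZ$-algebra, let $Y$ be the $T$-subalgebra generated by two distinct elements, and let $\overline Y$ be the $\beta$-subalgebra generated by $Y$. Both are sets. Given $t\in TI$ and ultrafilters $W_i$ on $Y$, choose an ultrafilter $W$ on $Y^I$ with projections $W_i$. Then $t(\lim W_i\mid i)=\lim_{y\to W}t(y)\in\overline Y$. So $\overline Y$ is a non-trivial compact $T$-algebra.
\end{proof}

\begin{exa}
Finite algebras of finitary monads are compact. So the tensor of $S_\CZ$ with the monad for finite powerset, lists, multisets, groups, rings or Boolean algebras is the terminal monad, while the tensor theory is consistent. In these cases the free algebras are residually finite. By Lemma~\ref{lem:Zlarge}, the tensor theory therefore proves no new equation between $T$-terms, whereas the tensor monad satisfies every equation.
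\end{exa}

The non-tensorability of finite powerset~\cite[Section~5]{BGLS} can also be recovered from Theorem~\ref{thm:realization}. Let $\CE_1$ be $\Psi\beta$ with one free unary operation $L$ added. The small $\Psi T\otimes\CE_1$-algebras are the compact $T$-algebras with a possibly discontinuous endomorphism.

\begin{cor}
If $T$ has sums and a non-trivial compact algebra $K$, then $T\otimes S_{\CE_1}$ does not exist.
\end{cor}

\begin{proof}
For an infinite ordinal $\delta$, choose recursively distinct ultrafilters $W_\gamma$ on $\delta$, for $\gamma<\delta$, with $\max(\gamma,\omega)\in W_\gamma$. Define $L$ on $K^\delta$ by $(Lv)(\gamma)=\lim_{W_\gamma}v$. Let $B\subseteq K^\delta$ be generated by the functions that take a fixed value outside $\omega$. Then $B$ is closed, hence compact.

We show by induction that $B$ projects onto $K^\gamma$ for $\omega\le\gamma\le\delta$. It suffices that the projection is dense, which is clear at $\omega$ and at limits. For the successor step, any finitely many $W_{\gamma'}$ with $\gamma'\le\gamma$ contain pairwise disjoint subsets of $\gamma$. Some $v\in B$ takes prescribed constant values on these subsets, and $Lv$ then takes the prescribed values at the $\gamma'$.

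So $K^\delta$ is $|K|^{\aleph_0}$-reachable for every $\delta$, and Theorem~\ref{thm:realization} applies.
\end{proof}

We end with non-blocking and probabilistic choice, which do not have sums. Let $\CZ^+$ be the disjoint union of $\CZ$ and the theory of commutative monoids, and form $S_{\CZ^+}$ with $\Theta=\{+,0\}$.

\begin{thm}\label{thm:choice}
If $T$ is a ranked monad with a commutative idempotent binary operation $\oplus$, then $T\otimes S_{\CZ^+}$ exists. For the monads of non-empty finite subsets and of finitely supported probability distributions, this tensor is spurious.
\end{thm}

\begin{proof}
In each sort $P_l$ of a non-empty tensor algebra, the tensor law gives
\[
2x\oplus0=(x\oplus0)+(x\oplus0)=(x\oplus0)+(0\oplus x)=x\oplus x=x.
\]
For $y\in P_l$ and $k\le n$ define elements of sort $(l,[n]\times1)$ by
\[
s_0(y)=\inn_0(y,0),\qquad s_k(y)=s_{k-1}(2y)\oplus\inn_k(2y,0).
\]
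By induction, row $i$ of $s_k(y)$ is $y$ for $i\le k$ and $0$ for $i>k$. As $j_l$ preserves $+$, the map $\sigma_n=s_n$ satisfies~\eqref{eq:sigma} for $D=1$. The rest of the proof of Lemma~\ref{lem:tupling} now shows that all $j_l$ are bijective. By Lemma~\ref{lem:flatten}, $P_0$ is a $\CZ$-algebra.

In a small tensor algebra, all $P_l$ are therefore singletons. Apart from these points, every element is obtained from the generators by the operations of $T$ and the countably many operations of types (a) and (b). As $T$ is ranked, this bounds the size of the algebra in terms of the number of generators. So the tensor exists.

For the two monads named, let $K=\{0,1\}$, with $T$ acting by the join over the support and with $+$ the binary join. With pointwise $+$ and $0$, the algebra $A_K$ is a $\Psi T\otimes\CZ^+$-algebra. Two distinct elements of sort $P_0$ generate a subalgebra of $A_K^\sharp$ in which $P_0$ is not a singleton. This subalgebra is a proper class, so the tensor is spurious.
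\end{proof}

\section{Conclusion}

All three possibilities distinguished in~\cite{BGLS} occur: a tensor of monads on $\Set$ may be genuine, may be spurious, or may fail to exist. More precisely:
\begin{itemize}
\item a monad can have a tensor with every monad and still have spurious tensors;
\item the finitary monads for input, state over countably many locations, non-determinism and probability all have spurious tensors;
\item tensor theories with the fixed finitary factor $R$ contain every large theory on a retract, and their existence problem is the general existence problem for free algebras of functorial theories.
\end{itemize}
For unranked effects, existence of a tensor and completeness of its equational axioms therefore need separate proofs.

We have not given an intrinsic description of the tensorable monads. We also do not know whether every \emph{ranked} tensorable monad is genuinely tensorable, or how far the limit operation in Theorem~\ref{thm:realization} can be weakened.

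\end{document}
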